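\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newcommand{\G}{\mathscr G}
\newcommand{\F}{\mathscr F}
\newcommand{\E}{\mathbb E}
\newcommand{\bp}[1]{\mathbb P\left(#1\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A sharp Hoffmann--J{\o}rgensen inequality]{A sharp Poisson form of the Hoffmann--J{\o}rgensen inequality in metric semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_n$ be the maximal displacement of a product of independent random variables in a metric semigroup. For steps of size at most $s$, we bound $\bp{U_n>u+2t+s\mid U_n>u}$ by a ratio of consecutive tails of the Poisson law with mean $-\log\bp{U_n\le t}$. The bound is optimal, already for real variables. It yields a Hoffmann--J{\o}rgensen inequality for arbitrary levels and unbounded steps, which strengthens that of Khare and Rajaratnam [\textit{Ann.\ Probab.} \textbf{45} (2017) 4101--4111] and reduces at equal levels to the Poisson bound of Klass and Nowicki [\textit{Probab.\ Theory Related Fields} \textbf{126} (2003) 51--60]. We also find the exact asymptotics of the best possible two-level bound when one of the two tails tends to zero. Finally, in the version with order statistics, we replace the constant $1/(n_1!\cdots n_k!)$ by the optimal $1/(n_1+\cdots+n_k)!$.
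\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine how fast the tail of a maximal partial sum must fall between two given levels (see Theorem~\ref{TA}). Let $X_1,\dots,X_n$ be independent random variables in a separable Banach space, and write $U_n:=\max_j\|X_1+\cdots+X_j\|$ and $M_n:=\max_j\|X_j\|$. The inequality of Kahane and Hoffmann--J{\o}rgensen (see \cite{HJ} and \cite[Proposition 6.7]{LT}) reads
\[
\bp{U_n>3t+s}\le\bp{U_n>t}^2+\bp{M_n>s}.
\]
Iterated forms are due to Johnson and Schechtman \cite{JS}, Klass and Nowicki \cite{KN1}, and Hitczenko and Montgomery-Smith \cite{HM}. The following version allows several levels. It was proved in every separable metric semigroup, and Khare \cite{Kh} later extended it to strongly left-invariant metrics.

\begin{theorem}[Khare and Rajaratnam, {\cite[Theorem A]{KR}}]\label{TKR}
Let $t_1,\dots,t_k,s\ge0$, and let $n_1,\dots,n_k$ be positive integers with sum $K\le n+1$. Put $p_i:=\bp{U_n>t_i}$ and $q_i:=1-p_i$. Then
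\[
\bp{U_n>2\sum_{i=1}^kn_it_i-t_1+(K-1)s}\le\prod_{i=1}^kp_i^{n_i}\min\left(1,\frac1{n_i!\,q_i^{\,n_i-\mathbf 1_{i=1}}}\right)+\bp{M_n>s}.
\]
The last term may be replaced by $\bp{Y>(K-1)s}$, where $Y$ is the sum of the $K-1$ largest step sizes.
\end{theorem}

For a single level, more is known. Klass and Nowicki \cite{KN2} showed that the number of disjoint time intervals on which an event is forced to occur is dominated by a Poisson variable. For the event $\{U_n>t\}$, their result has the following consequence.

\begin{theorem}[after Klass and Nowicki, \cite{KN2}]\label{TKN}
If $N$ is a Poisson variable with mean $-\log\bp{U_n\le t}$, then for all $K\ge1$,
\[
\bp{U_n>(2K-1)t+(K-1)s}\le\bp{N\ge K}+\bp{M_n>s}.
\]
\end{theorem}

These results raise three questions. First, Theorem~\ref{TKR} gains a factorial only from levels that coincide. We show that the full factor $1/K!$ is available for arbitrary levels, and give one formula that contains the main terms of both theorems.

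Second, one may ask whether the Poisson comparison holds locally, that is, for ratios of tails. Local tail bounds with unspecified or non-optimal constants were obtained for functions on discrete cubes by Devroye and Lugosi \cite{DL}, and for Rademacher sums by Keller and Klein \cite{KK}. We prove a local Poisson bound for $U_n$ with the optimal constant. For bounded steps, it upgrades Theorem~\ref{TKN} from the stochastic order to the hazard rate order.

Third, one would like the best possible bound when the tails $p_i$ are of very different sizes. For two levels we find it asymptotically, including the constant. It is smaller than the bound of Theorem~\ref{TKR} by an unbounded factor.

The device of conditioning on $\{U_m\le t\}$ comes from \cite{HM,KR}. The additional idea here is to exchange a piece in the middle of the path, which is possible because the metric is invariant on both sides. Theorems~\ref{TKR} and~\ref{TKN} are not used in the proofs.

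\section{Poisson tail ratios and the main results}

We begin with the setting, which is that of \cite{KR}.

\begin{definition}
A \textit{metric semigroup} is a semigroup $\G$ with a metric $d$ such that $d(ac,bc)=d(a,b)=d(ca,cb)$ for all $a,b,c\in\G$.
\end{definition}

Banach spaces are examples, as are all groups with a bi-invariant metric. As observed in \cite{KR},
\begin{equation}\label{Estep}
d(a,ab)=d(ab,ab^2)=d(b,b^2)\quad\text{does not depend on }a.
\end{equation}

\begin{definition}
Throughout, $\G$ is a separable metric semigroup, $z_0,z_1\in\G$ are fixed, and $X_1,\dots,X_n$ are independent $\G$-valued random variables. For $g\in\G$ and $0\le m\le j\le n$, write $|g|:=d(z_1,g)$ and $gS_{m,j}:=gX_{m+1}\cdots X_j$, with $gS_{m,m}:=g$. Set
\[
U_j:=\max_{0\le i\le j}|z_0S_{0,i}|,\quad Y_j:=d(z_0,z_0X_j),\quad M_n:=\max_{j}Y_j,\quad\lambda(t):=-\log\bp{U_n\le t}.
\]
\end{definition}

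The index $i=0$ is omitted from the maximum in \cite{KR}. This makes no difference at levels $t\ge d(z_0,z_1)$, and hence none at all if $z_0=z_1$. In general the index is needed, also in Theorem~\ref{TKR}. Indeed, take $\G=\mathbb R$, $z_1=0$, $z_0=n=s=1$, a random sign $X_1$, and $k=2$, $n_1=n_2=1$, $t_1=t_2=0$. Without the index $0$, that theorem would give $1/2\le1/4$.

\begin{definition}
Let $N_x$ be a Poisson variable with mean $x\in(0,\infty)$. For integers $r\ge-1$, define
\[
T_r(x):=\bp{N_x\ge r},\qquad\rho_r(x):=T_{r+1}(x)/T_r(x).
\]
For $r\ge0$ we also put $\rho_r(0):=0$ and $\rho_r(\infty):=1$.
\end{definition}

Thus $\rho_{-1}=1$, $\rho_0(x)=1-e^{-x}$ and $\rho_1(x)=1-x/(e^x-1)$. Here is the main result.

\begin{utheorem}\label{TA}
Fix $s\ge0$ and let $\delta:=\bp{M_n>s}$.
\begin{enumerate}
\item If $t,u\ge0$ and $r\ge0$ is an integer with $u\ge(2r-1)t+(r-1)s$, then
\begin{equation}\label{Eratio}
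\bp{U_n>u+2t+s}-\delta\le\rho_r(\lambda(t))\,\bigl(\bp{U_n>u}-\delta\bigr).
\end{equation}
\item For all $K\ge1$ and $t_1\ge\cdots\ge t_K\ge0$,
\begin{equation}\label{Eprod}
\bp{U_n>t_1+2\sum_{j=2}^Kt_j+(K-1)s}\le\prod_{j=1}^K\rho_{j-1}(\lambda(t_j))+\delta.
\end{equation}
\item Let $s>0$, $0\le t\le s/2$ and $0<\lambda<\infty$. There is a sequence of real-valued examples with $\delta=0$ and $\lambda(t)=\lambda$ along which both bounds become equalities in the limit. This holds in \eqref{Eratio} for every $u\ge t$ with the largest admissible $r$, and in \eqref{Eprod} for every $K$ with $t_1=\cdots=t_K=t$.
\end{enumerate}
\end{utheorem}

In particular, no factor $\rho_r(\lambda)$ in \eqref{Eratio} or \eqref{Eprod} can be lowered at any value of $\lambda$.

Let us compare this with the earlier results. At equal levels the product in \eqref{Eprod} telescopes to $T_K(\lambda(t))$, which is Theorem~\ref{TKN}. For Theorem~\ref{TKR}, list each $t_i$ with multiplicity $n_i$ and sort the list; sorting can only lower the threshold. By Lemma~\ref{Lrho} below, and since $\lambda(t_i)\le p_i/q_i$, the copies of $t_i$ contribute at most
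\[
\prod_{r=0}^{n_i-1}\rho_r(\lambda(t_i))\le p_i^{n_i}\min\left(1,\frac1{n_i!\,q_i^{\,n_i-1}}\right).
\]
So \eqref{Eprod} implies the displayed inequality of Theorem~\ref{TKR}. The same lemma bounds the product in \eqref{Eprod} by $\lambda(t_1)\cdots\lambda(t_K)/K!$. For $K$ distinct levels with small tails, this improves on Theorem~\ref{TKR} by a factor of about $K!$.

In \eqref{Eratio}, the index $r$ is determined by the position of $u$. The next result shows that it may instead be read off from the size of $\bp{U_n>u}$. For $k\ge1$, let $\Phi_k(p,\lambda)$ be the supremum of
\[
\bp{U_n>u+k(2t+s)}-\bp{M_n>s}
\]
over all $\G,z_0,z_1,n,(X_j)$ and $s,t,u\ge0$ with $\bp{U_n>u}\le p$ and $\lambda(t)\le\lambda$. This is the best possible main term in Theorem~\ref{TKR} for two levels with multiplicities $1$ and $k$.

\begin{utheorem}\label{TB}
Let $0<\lambda<\infty$.
\begin{enumerate}
\item Let $s,t,u\ge0$ and let $R\ge0$ be an integer. If $\lambda(t)\le\lambda$ and $\bp{U_n>u}\le T_R(\lambda)$, then
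\[
\bp{U_n>u+2t+s}-\bp{M_n>s}\le180\,\rho_R(\lambda)\,\bp{U_n>u}\le180\,T_{R+1}(\lambda).
\]
\item For fixed $k$ and $\lambda$, as $p\to0$,
\[
\Phi_k(p,\lambda)=(1+o(1))\;p\left(\frac{\lambda\log\log(1/p)}{\log(1/p)}\right)^k.
\]
\end{enumerate}
\end{utheorem}

Here Theorem~\ref{TKR} gives only $\Phi_k(p,\lambda)=O(p)$. Our last result strengthens the part of Theorem~\ref{TKR} that concerns order statistics.

\begin{utheorem}\label{TC}
Let $t_1,\dots,t_K\ge0$, and suppose $p_j:=\bp{U_n>t_j}<1$ for all $j$. Put $q_j:=1-p_j$. Let $J\subset\{1,\dots,K\}$, and if $1\in J$ assume that $t_1=\max_{j\in J}t_j$. Let $Y$ be the sum of the $\min(K-1,n)$ largest of $Y_1,\dots,Y_n$. Then
\[
\bp{U_n>t_1+2\sum_{j=2}^Kt_j+Y}\le\frac1{|J|!}\prod_{j=1}^Kp_j\prod_{j\in J\setminus\{1\}}\frac1{q_j}.
\]
For $J=\{1,\dots,K\}$ the constant $1/K!$ is optimal, whatever the multiplicities of the levels.
\end{utheorem}

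To recover Theorem~\ref{TKR} in full, list its levels with multiplicity. Levels with $q_i=0$ contribute a factor $1$ and may be deleted; if the first level is deleted, put the largest remaining one first. Let $I$ be the set of $i$ for which the minimum in Theorem~\ref{TKR} is less than $1$, and let $J$ consist of the copies of these levels. If $1\notin I$, or if $t_1=\max_{i\in I}t_i$, then Theorem~\ref{TC} divides the main term of Theorem~\ref{TKR} by the multinomial coefficient $|J|!/\prod_{i\in I}n_i!$. Otherwise, move the largest level of $J$ to the front. This lowers the threshold and costs a factor of at most $1/q_1$. Since $1\in I$, we have $1/q_1<n_1$, while the multinomial coefficient is now at least $n_1+1$.

The proof of Theorem~\ref{TC} uses only \eqref{Estep} and the measurability of multiplication. It therefore also improves the left-invariant version in \cite{Kh}.

\section{Proof of the theorems}

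We first collect the properties of the functions $\rho_r$ that are needed.

\begin{lemma}\label{Lrho}
For $r\ge0$, the function $\rho_r$ is increasing on $(0,\infty)$, and
\[
\rho_r\le\rho_{r-1},\qquad\frac x{r+1+x}\le\rho_r(x)\le\frac x{r+1},\qquad\rho_r'=1-\frac{\rho_r}{\rho_{r-1}}.
\]
In particular, $T_r(x)\le x^r/r!$.
\end{lemma}

\begin{proof}
Both monotonicity statements and the lower bound follow from
\[
\frac1{1-\rho_r(x)}=\frac{T_r(x)}{\bp{N_x=r}}=1+\sum_{i\ge1}\frac{x^i}{(r+1)\cdots(r+i)}.
\]
For the upper bound, sum $\bp{N_x=i+1}\le\frac x{r+1}\bp{N_x=i}$ over $i\ge r$. The differential equation follows from $T_r'=T_{r-1}-T_r$ and the quotient rule.
\end{proof}

The following notation is used in the proofs of Theorems~\ref{TA} and~\ref{TB}. Fix $s,t,u\ge0$ with $\lambda(t)<\infty$, so that $|z_0|\le t$. Put
\[
c:=2t+s,\qquad\ell_j:=\log\frac{\bp{U_j\le t}}{\bp{U_n\le t}},\qquad H_j:=\{Y_i>s\text{ for some }i>j\},\qquad\delta_j:=\bp{H_j}.
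\]
Then $\lambda(t)=\ell_0\ge\cdots\ge\ell_n=0$ and $\delta_n=0$. Conditional probabilities given $\F_j:=\sigma(X_1,\dots,X_j)$ are always obtained by integrating out $X_{j+1},\dots,X_n$.

A \textit{state} is a pair $(m,g)$ with $0\le m\le n$ and $g\in\G$. To it we attach the events
\[
A(m,g):=\Bigl\{\max_{m\le j\le n}|gS_{m,j}|>u\Bigr\},\qquad B(m,g):=\Bigl\{\max_{m\le j\le n}|gS_{m,j}|>u+c\Bigr\}.
\]
We say that the state \textit{has ratio} $v\in[0,1]$ if
\[
\bp{B(m,g)}-\delta_m\le v\,\bigl(\bp{A(m,g)}-\delta_m\bigr).
\]
Every state has ratio $\rho_{-1}=1$. The quantities here may be negative, so we note that for real $a,b$,
\begin{equation}\label{Emono}
b\le a\ \text{ and }\ b\le va\quad\Longrightarrow\quad b\le v'a\ \text{ for all }v'\in[v,1].
\end{equation}

We compare the path from $g$ with an auxiliary path that has the same increments, and starts at time $m$ from a point $w$ of the ball $\{|w|\le t\}$. With $\min\emptyset:=\infty$, set
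\begin{gather*}
\sigma=\sigma(m,w):=\min\{j\in(m,n]:|wS_{m,j}|>t\},\\
\kappa_j=\kappa_j(w):=\bp{\sigma>j},\qquad E_j:=\{\sigma=j,\ Y_j\le s\}.
\end{gather*}
Let $\nu_m$ be the law of $z_0S_{0,m}$ given $U_m\le t$. By independence,
\begin{equation}\label{Enu}
\int\kappa_j\,d\nu_m=\bp{U_j\le t\mid U_m\le t}=e^{\ell_j-\ell_m},\qquad m\le j\le n.
\end{equation}

The next proposition is the inductive step in both proofs.

\begin{prop}\label{Pkey}
Let $r\ge0$, $0\le m<m'\le n$, $g\in\G$ and $L_m\ge\cdots\ge L_{m'}>0$. Write $A:=A(m,g)$ and $B:=B(m,g)$. Let $\nu$ be a probability measure on the ball such that
\begin{equation}\label{Ehaz}
\int\kappa_j\,d\nu\ge e^{L_j-L_{j-1}}\int\kappa_{j-1}\,d\nu,\qquad m<j\le m'.
\end{equation}
Suppose that for $\nu$-almost every $w$,
\begin{align}
\bp{B\mid\F_j}-\delta_j&\le\rho_{r-1}(L_j)\bigl(\bp{A\mid\F_j}-\delta_j\bigr)&&\text{on }E_j,\quad m<j\le m',\label{EH1}\\
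\bp{B\mid\F_{m'}}-\delta_{m'}&\le\rho_r(L_{m'})\bigl(\bp{A\mid\F_{m'}}-\delta_{m'}\bigr)&&\text{on }\{\sigma>m'\}.\label{EH2}
\end{align}
Then $(m,g)$ has ratio $\rho_r(L_m)$.
\end{prop}

\begin{proof}
Put $\gamma_j:=\rho_{r-1}(L_j)$ for $m<j\le m'$, and $\gamma_{m'+1}:=\rho_r(L_{m'})$. By Lemma~\ref{Lrho}, $1\ge\gamma_{m+1}\ge\cdots\ge\gamma_{m'+1}>0$. There are four steps, and $w$ is fixed in the first three.\smallskip

\textit{Step 1.} We claim that for every $w$ in the ball and $m<j\le n$,
\begin{equation}\label{Eswap}
\kappa_j\,\bp{B\mid\F_j}\le\bp{A\cap\{\sigma>j\}}\qquad\text{on }E_j\cup\{\sigma>j\}.
\end{equation}
This does not use \eqref{Ehaz}--\eqref{EH2}. Let $x$ be a value of $(X_{m+1},\dots,X_j)$ for which $E_j\cup\{\sigma>j\}$ occurs, and let $x'$ be one for which $\sigma>j$. During $[m,j]$, the paths from $w$ driven by $x$ and $x'$ stay within $t+s$ and $t$ of $z_1$, respectively. So at each such time they are within $c$ of each other. By left-invariance, the same holds for the two paths from $g$. By right-invariance, it remains true when both are continued by the same value $y$ of $(X_{j+1},\dots,X_n)$. Hence, if $B$ occurs for $(x,y)$, then $A$ occurs for $(x',y)$. Integrating over $x'$ and $y$ gives \eqref{Eswap}.\smallskip

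\textit{Step 2.} For $m\le j\le m'$, define
\[
a_j:=\E\bigl[(\mathbf 1_A-\mathbf 1_{H_j})\mathbf 1_{\sigma>j}\bigr]=\bp{A\cap\{\sigma>j\}}-\kappa_j\delta_j.
\]
The events $H_{j-1}$ and $H_j$ agree on $E_j$, and $H_{j-1}$ occurs if $Y_j>s$. Therefore $a_{j-1}-a_j=\alpha_j-\alpha_j'$, where
\begin{align*}
\alpha_j&:=\E\bigl[(\mathbf 1_A-\mathbf 1_{H_j})\mathbf 1_{E_j}\bigr],\\
\alpha'_j&:=\bp{\{\sigma=j,\ Y_j>s\}\setminus A}+\bp{\{\sigma>j\}\cap(H_{j-1}\setminus H_j)}.
\end{align*}
Define $b_j,\beta_j,\beta'_j$ in the same way with $B$ in place of $A$. Since $B\subset A$, we have $b_j\le a_j$ and $\beta_j'\ge\alpha'_j\ge0$. Moreover, $\beta_j\le\gamma_j\alpha_j$ by \eqref{EH1}, and $\kappa_j\beta_j\le\bp{E_j}a_j$ by \eqref{Eswap}. We obtain two bounds on the same increment:
\begin{align}
b_{j-1}-b_j&\le\gamma_j(a_{j-1}-a_j),\label{EI}\\
\kappa_j(b_{j-1}-b_j)&\le(\kappa_{j-1}-\kappa_j)\,a_j^+.\label{EII}
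\end{align}

\textit{Step 3.} Let $\chi_j:=(\kappa_j/\kappa_{j-1})^{1/\gamma_j}$, with $\chi_j:=0$ if $\kappa_j=0$. Define
\[
v_{m'}:=\gamma_{m'+1},\qquad v_{j-1}:=\gamma_j-(\gamma_j-v_j)\chi_j,
\]
so that $0\le v_j\le v_{j-1}\le\gamma_j$. We show by downward induction that $b_j\le v_ja_j$. For $j=m'$ this follows from \eqref{EH2}. Assume it for some $j>m$. If $\kappa_j=0$, then $a_j=b_j=0$ and $v_{j-1}=\gamma_j$, so \eqref{EI} gives the assertion for $j-1$. Otherwise, put
\[
y:=\frac{\kappa_{j-1}}{\kappa_j}-1\ge0,\qquad\omega:=\frac{v_j+y}{\gamma_j+y}\in[0,1],
\]
so that $\omega\gamma_j=v_j+(1-\omega)y$. A convex combination of \eqref{EI} and \eqref{EII} yields
\[
b_{j-1}\le\omega\gamma_j(a_{j-1}-a_j)+\bigl[b_j+(1-\omega)y\,a_j^+\bigr].
\]
The bracket is at most $\omega\gamma_ja_j$. For $a_j\ge0$ this follows from the induction hypothesis, and for $a_j<0$ from $b_j\le a_j$. Thus $b_{j-1}\le\omega\gamma_ja_{j-1}$. Since $1/\gamma_j\ge1$, Bernoulli's inequality gives
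\[
\gamma_j-\omega\gamma_j=\frac{\gamma_j-v_j}{1+y/\gamma_j}\ge\frac{\gamma_j-v_j}{(1+y)^{1/\gamma_j}}=\gamma_j-v_{j-1}.
\]
Hence $\omega\gamma_j\le v_{j-1}$, and \eqref{Emono} completes the induction. Solving the recursion, with $Z_j:=\chi_{m+1}\cdots\chi_j$, we find that $(m,g)$ has ratio
\begin{equation}\label{Ev}
v_m(w)=\gamma_{m+1}-\sum_{j=m+1}^{m'}(\gamma_j-\gamma_{j+1})Z_j(w).
\end{equation}

\textit{Step 4.} We now average over $w$. As $\kappa_m=1$, the definition of $Z_j$ can be rewritten as
\[
\kappa_j=Z_j^{\gamma_j}\prod_{i=m+1}^{j-1}\kappa_i^{\gamma_j(1/\gamma_{i+1}-1/\gamma_i)},
\]
where both sides vanish if $\kappa_j=0$. The exponents on the right are nonnegative, and their sum is $1+\gamma_j-\gamma_j/\gamma_{m+1}\le1$. Write $\bar\kappa_i:=\int\kappa_i\,d\nu$, which is positive by \eqref{Ehaz}. H\"older's inequality gives
\[
\bar\kappa_j\le\Bigl(\int Z_j\,d\nu\Bigr)^{\gamma_j}\prod_{i=m+1}^{j-1}\bar\kappa_i^{\gamma_j(1/\gamma_{i+1}-1/\gamma_i)}.
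\]
Rearranging and using \eqref{Ehaz},
\begin{equation}\label{EZ}
\int Z_j\,d\nu\ge\prod_{i=m+1}^j\Bigl(\frac{\bar\kappa_i}{\bar\kappa_{i-1}}\Bigr)^{1/\gamma_i}\ge\prod_{i=m+1}^je^{(L_i-L_{i-1})/\gamma_i}=:\widetilde Z_j.
\end{equation}

By Lemma~\ref{Lrho}, $\rho_r'\ge1-\rho_r/\gamma_j$ on $[L_j,L_{j-1}]$. So $(\gamma_j-\rho_r(x))e^{x/\gamma_j}$ is nonincreasing there. In terms of $D_j:=\gamma_{j+1}-\rho_r(L_j)$, this says that
\[
D_{j-1}\le(\gamma_j-\gamma_{j+1}+D_j)\,e^{(L_j-L_{j-1})/\gamma_j}.
\]
Since $D_{m'}=0$, iteration gives
\[
\gamma_{m+1}-\rho_r(L_m)\le\sum_{j=m+1}^{m'}(\gamma_j-\gamma_{j+1})\widetilde Z_j.
\]
Together with \eqref{Ev} and \eqref{EZ}, this shows that $\int v_m\,d\nu\le\rho_r(L_m)$. Hence some $w$ satisfying \eqref{EH1} and \eqref{EH2} has $v_m(w)\le\rho_r(L_m)$, and \eqref{Emono} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
(1) If $\lambda(t)=\infty$ there is nothing to prove. Otherwise fix $\varepsilon>0$ and let $L_j:=\ell_j+\varepsilon$. For $r\ge0$, call a state $(m,g)$ \textit{$r$-deep} if, for $\nu_m$-almost every $w$,
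\[
|gS_{m,i}|\le u-(r-1)c\qquad\text{whenever }m\le i\le n\text{ and }i<\sigma(m,w).
\]
We prove by induction on $r$ that every $r$-deep state has ratio $\rho_r(L_m)$.

If $m=n$, then $B(n,g)$ is empty and $\delta_n=0$, so this is clear. If $m<n$, we apply Proposition~\ref{Pkey} with $m'=n$ and $\nu=\nu_m$. Condition \eqref{Ehaz} follows from \eqref{Enu}. Condition \eqref{EH2} holds because $B$ fails on $\{\sigma>n\}$. Condition \eqref{EH1} is trivial for $r=0$.

Let $r\ge1$. On $E_j$, the path from $g$ has not exceeded $u$ before time $j$. So \eqref{EH1} asserts that the state $(j,g')$, where $g'$ is the value of $gS_{m,j}$, has ratio $\rho_{r-1}(L_j)$. Now $|g'|\le u-(r-1)c+s$. For any $w'$ in the ball and $j\le i<\sigma(j,w')$, equation \eqref{Estep} gives
\[
d(g',g'S_{j,i})=d(w',w'S_{j,i})\le2t.
\]
Thus $(j,g')$ is $(r-1)$-deep, and \eqref{EH1} follows from the induction hypothesis.

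Finally, $\nu_0$ is the point mass at $z_0$, and the assumption on $u$ says that $t\le u-(r-1)c$. So $(0,z_0)$ is $r$-deep. Letting $\varepsilon\to0$ gives \eqref{Eratio}.\smallskip

(2) Let $\zeta_j:=t_1+\sum_{i=2}^j(2t_i+s)$. As the levels decrease, $\zeta_{j-1}\ge(2j-3)t_j+(j-2)s$ for $j\ge2$. Part (1) therefore gives
\[
\bp{U_n>\zeta_j}-\delta\le\rho_{j-1}(\lambda(t_j))\bigl(\bp{U_n>\zeta_{j-1}}-\delta\bigr).
\]
Iterate this, and use $\bp{U_n>\zeta_1}=\rho_0(\lambda(t_1))$.\smallskip

(3) Let $\xi_1,\dots,\xi_m\in\{0,1\}$ be independent with $\bp{\xi_i=0}=e^{-\lambda/m}$. Take $\G=\mathbb R$, $z_0=z_1=0$, $n=2m+1$ and
\begin{equation}\label{Eex}
X_1:=t,\qquad X_{2i}:=-2t+c\,\xi_i,\qquad X_{2i+1}:=2t\qquad(1\le i\le m).
\end{equation}
Then $M_n\le s$ and $U_n=t+c\sum_i\xi_i$, so $\lambda(t)=\lambda$. If $r\ge1$ and $t+(r-1)c\le u<t+rc$, then $\bp{U_n>u}\to T_r(\lambda)$ as $m\to\infty$. Both assertions follow.
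\end{proof}

For Theorem~\ref{TB} we run a similar induction, but measure the depth of a state by the probability of $A(m,g)$.

\begin{prop}\label{Prare}
Let $0<\varepsilon\le1/6$ and $0<\lambda<\infty$, with $\lambda(t)\le\lambda$. Let $R\ge0$ be an integer. If
\begin{equation}\label{Erare}
\bp{U_n>u}\le e^{-\lambda}\bigl(\tfrac12\rho_R(\varepsilon\lambda)\bigr)^{R+2+2\lambda/\varepsilon},
\end{equation}
then $(0,z_0)$ has ratio $\rho_R((1+7\varepsilon)\lambda)$.
\end{prop}

\begin{proof}
\textit{Step 1.} Divide $(0,n]$ into as few integer intervals $(i,j]$ as possible, subject to each having $j=i+1$ or $\ell_i-\ell_j\le\varepsilon$. By minimality, $\ell$ drops by more than $\varepsilon$ across any two consecutive intervals. Let $k_m$ be the number of right endpoints greater than $m$; then $k_0\le1+2\lambda/\varepsilon$. Put
\[
L_j:=\frac{\ell_j}{1-3\varepsilon}+\varepsilon\lambda,\qquad\eta:=\tfrac12\rho_R(\varepsilon\lambda),\qquad\theta(m,r):=e^{-\ell_m}\eta^{r+1+k_m}.
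\]
We have $L_0\le(1+7\varepsilon)\lambda$, and \eqref{Erare} implies $\bp{A(0,z_0)}\le\theta(0,R)$. So it suffices to prove the following \textit{claim}: if $-1\le r\le R$ and $\bp{A(m,g)}\le\theta(m,r)$, then $(m,g)$ has ratio $\rho_r(L_m)$.\smallskip

\textit{Step 2.} Let $m<n$, and let $m'$ be the first right endpoint greater than $m$. We construct a measure $\nu$ that satisfies \eqref{Ehaz} and
\begin{equation}\label{Elow}
\kappa_j(w)\ge\tfrac12e^{\ell_j-\ell_m}\qquad\text{for }m<j\le m'\text{ and $\nu$-almost every }w.
\end{equation}
If $m'=m+1$, then by \eqref{Enu} some $w$ in the ball has $\kappa_{m'}(w)\ge e^{\ell_{m'}-\ell_m}$, and we take the point mass there. Otherwise $\ell_m-\ell_{m'}\le\varepsilon$. Let $\nu$ be $\nu_m$ conditioned on $V:=\{\kappa_{m'}\ge1/2\}$. By \eqref{Enu} and Markov's inequality, $\nu_m(V^c)\le2\varepsilon$. Hence the integrals $I_j:=\int_V\kappa_j\,d\nu_m$ satisfy
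\[
I_j\ge1-3\varepsilon,\qquad I_{j-1}-I_j\le\int(\kappa_{j-1}-\kappa_j)\,d\nu_m\le\ell_{j-1}-\ell_j.
\]
So $\log(I_{j-1}/I_j)\le L_{j-1}-L_j$, which is \eqref{Ehaz}. The bound \eqref{Elow} holds on $V$.\smallskip

\textit{Step 3.} We prove the claim by downward induction on $m$. It is trivial for $r=-1$, so let $r\ge0$. For $m=n$ the event $A(n,g)$ is deterministic and $\theta(n,r)<1$, so $A(n,g)$ and $B(n,g)$ are both empty.

For $m<n$, apply Proposition~\ref{Pkey} with $m'$ and $\nu$ as in Step 2. We verify \eqref{EH1} and \eqref{EH2} together. On $E_j$ put $r':=r-1$, and on $\{\sigma>m'\}$ put $j:=m'$ and $r':=r$. In both cases $r'+k_j\le r+k_m-1$. By \eqref{Eswap} and \eqref{Elow},
\begin{equation}\label{Edich}
\bp{B\mid\F_j}\le\theta(m,r)/\kappa_j\le2\eta\,\theta(j,r')\le\rho_{r'}(L_j)\,\theta(j,r').
\end{equation}
As $2\eta\,\theta(j,r')<1$, the path from $g$ has not exceeded $u+c$ by time $j$. Thus, if $g'$ is the value of $gS_{m,j}$, then
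\[
\bp{B\mid\F_j}=\bp{B(j,g')},\qquad\bp{A\mid\F_j}\ge\bp{A(j,g')}.
\]
If $\bp{A(j,g')}\le\theta(j,r')$, the required inequality follows from the induction hypothesis. If not, \eqref{Edich} gives $\bp{B\mid\F_j}\le\rho_{r'}(L_j)\bp{A\mid\F_j}$, which is stronger than required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
(1) Let $r:=\lfloor R/80\rfloor$ and $\Lambda:=\max(1,\lambda)$. If $r<\Lambda$, then $R+1\le160\Lambda$. Lemma~\ref{Lrho} gives $\rho_R(\lambda)\ge\lambda/(161\Lambda)\ge\rho_0(\lambda)/161$, and the assertion follows from \eqref{Eratio} with index $0$.

Suppose $r\ge\Lambda$. We apply Proposition~\ref{Prare} with $\varepsilon=1/6$ and with $r$ in place of $R$. Since $\rho_r(\lambda/6)\ge\lambda/(13r)$ and $r+2+12\lambda\le15r$, the right-hand side of \eqref{Erare} is at least
\[
e^{-r}\Bigl(\frac\lambda{26r}\Bigr)^{15r}\ge\Bigl(\frac\lambda{28r}\Bigr)^{15r}\ge\Bigl(\frac{e\lambda}R\Bigr)^R\ge T_R(\lambda).
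\]
So the proposition applies. As $\lambda\le R/80$, the ratio it provides satisfies
\[
\rho_r\Bigl(\frac{13\lambda}6\Bigr)\le\frac{13}6\cdot\frac{80\lambda}{R+1}\le\frac{13}6\cdot\frac{81\lambda}{R+1+\lambda}\le180\,\rho_R(\lambda).
\]

(2) Write $h:=\log(1/p)/\log\log(1/p)$. For the upper bound, fix $\varepsilon\in(0,1/6]$ and let $R:=\lfloor(1-\varepsilon)h\rfloor$. The right-hand side of \eqref{Erare} equals
\[
\exp(-(1+o(1))R\log R)=p^{1-\varepsilon+o(1)},
\]
which exceeds $p$ for small $p$. Proposition~\ref{Prare} then applies at each of the levels $u,u+c,\dots,u+(k-1)c$. Therefore
\[
\Phi_k(p,\lambda)\le p\,\rho_R((1+7\varepsilon)\lambda)^k\le p\left(\frac{(1+7\varepsilon)\lambda}{(1-\varepsilon)h}\right)^k,
\]
and $\varepsilon$ is arbitrary.

For the lower bound, choose $R$ with $T_{R+1}(\lambda)\le p<T_R(\lambda)$. Then $\log(1/p)\sim R\log R$, so $R\sim h$. Choose $\mu\in(0,\lambda)$ with $T_R(\mu)=p$. From
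\[
\frac{\mu^R}{R!}\ge p\ge\frac{e^{-\lambda}\lambda^{R+1}}{(R+1)!}
\]
we see that $\mu\to\lambda$. Now use \eqref{Eex} with $t=0$, $s=1$, $u=R-1$ and a parameter $\mu'<\mu$ in place of $\lambda$. This example is admissible for large $m$. Letting $m\to\infty$ and then $\mu'\to\mu$, we obtain
\[
\Phi_k(p,\lambda)\ge T_{R+k}(\mu)=p\prod_{i=0}^{k-1}\rho_{R+i}(\mu)=(1+o(1))\,p\,(\lambda/h)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
We use successive exit times as in \cite{HM,KR}, and then average over the order in which the levels are used.\smallskip

\textit{Step 1.} Consider the $|J|!$ orderings $\pi=(\pi_1,\dots,\pi_K)$ of $\{1,\dots,K\}$ of the following form. First comes the index $1$, if $1\notin J$. Next come the elements of $J$, in any order. The remaining indices follow in increasing order.

Given $\pi$, we define labels $\pi'_2,\dots,\pi'_K$. If $1\in J$, rank $J$ by the size of $t_j$, breaking ties so that $1$ is highest. For $2\le i\le|J|$, let $\pi'_i$ be the lower-ranked of the following two indices: $\pi_i$, and the highest of $\pi_1,\dots,\pi_{i-1}$. In all other cases let $\pi'_i:=\pi_i$. Each comparison eliminates a new index, and $1$ is never eliminated. Hence
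\begin{equation}\label{Elabel}
t_{\pi'_i}\le t_{\pi_i},\qquad\{\pi'_2,\dots,\pi'_K\}=\{2,\dots,K\}.
\end{equation}

\textit{Step 2.} Let $\tau_j:=\min\{m\le n:U_m>t_j\}$; since $q_j>0$, we have $\tau_j\ge1$. On an enlarged probability space, take points $W_{i,m}$, independent of each other and of the $X_j$, such that $W_{i,m}$ has the law of $z_0S_{0,m}$ given $\tau_{\pi'_i}>m$. Define $\sigma_1:=\tau_{\pi_1}$ and
\[
\sigma_i:=\min\{m\in(\sigma_{i-1},n]:|W_{i,\sigma_{i-1}}S_{\sigma_{i-1},m}|>t_{\pi_i}\},
\]
with $\sigma_i:=\infty$ if $\sigma_{i-1}=\infty$. By \eqref{Estep}, during $[\sigma_{i-1},\sigma_i)$ the original path stays within $t_{\pi_i}+t_{\pi'_i}$ of its position at time $\sigma_{i-1}$. If $\sigma_K=\infty$, then at most $K-1$ of the $\sigma_i$ are finite, and \eqref{Elabel} gives
\[
U_n\le t_{\pi_1}+\sum_{i=2}^K(t_{\pi_i}+t_{\pi'_i})+Y=t_1+2\sum_{j=2}^Kt_j+Y.
\]
So for each $\pi$, the probability to be estimated is at most $\bp{\sigma_K\le n}$.\smallskip

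\textit{Step 3.} By \eqref{Elabel}, $\tau_{\pi'_i}\le\tau_{\pi_i}$. Hence for $m_1<\cdots<m_K\le n$, independence yields
\[
\bp{\sigma_i=m_i\text{ for all }i}=\bp{\tau_{\pi_1}=m_1}\prod_{i=2}^K\bp{\tau_{\pi_i}=m_i\mid\tau_{\pi'_i}>m_{i-1}}.
\]
We sum over the $m_i$, starting from the last. An index $j$ placed after $J$ contributes $1-q_j/\bp{\tau_j>m_{i-1}}\le p_j$. For $\pi_i\in J$ and $i\ge2$, bound the $i$th factor by $\bp{\tau_{\pi_i}=m_i}/q_{\pi'_i}$. If $1\notin J$, the first factor sums to $p_1$. Writing $j_1,\dots,j_{|J|}$ for the elements of $J$ in the order $\pi$, we obtain
\[
\bp{\sigma_K\le n}\le\prod_{j\notin J}p_j\prod_{j\in J\setminus\{1\}}\frac1{q_j}\ \sum_{m_1<\cdots<m_{|J|}\le n}\ \prod_{i=1}^{|J|}\bp{\tau_{j_i}=m_i}.
\]
For different orderings, the last sums consist of disjoint sets of terms in the expansion of
\[
\prod_{j\in J}\sum_{m\le n}\bp{\tau_j=m}=\prod_{j\in J}p_j.
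\]
Averaging over the $|J|!$ orderings proves the inequality.

For optimality, use \eqref{Eex} with $t=0$, $s=1$ and any levels $t_j<1/(2K)$. The event in the theorem is then $\{\sum_i\xi_i\ge K\}$, whose probability tends to $T_K(\lambda)$. Also $p_j=1-e^{-\lambda}$ for all $j$. It remains to note that $T_K(\lambda)\sim\lambda^K/K!$ as $\lambda\to0$.
\end{proof}

\subsection*{Concluding remarks}

Two questions remain open. First, although each factor in \eqref{Eprod} is optimal, Theorem~\ref{TB} shows that the best bound for unequal levels is not this product, and we have not determined it exactly. The natural statement to decide is whether $\lambda(t)\le\lambda$ and $\bp{U_n>u}\le T_R(\lambda)$ always imply
\[
\bp{U_n>u+2t+s}\le T_{R+1}(\lambda)+\bp{M_n>s}.
\]
Theorem~\ref{TA} proves this when $u\ge(2R-1)t+(R-1)s$. For arbitrary $u$, Theorem~\ref{TB} proves it with a factor $180$ in front of $T_{R+1}(\lambda)$, and with a factor $1+o(1)$ as $R\to\infty$ for fixed $\lambda$. Second, we do not know whether \eqref{Eprod} holds with the order statistics error term. The exchange argument behind \eqref{Eswap} can introduce new large steps, which is why Theorem~\ref{TC} has a separate proof.

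\begin{thebibliography}{10}

\bibitem{DL} L. Devroye and G. Lugosi, Local tail bounds for functions of independent random variables, \textit{Ann. Probab.} \textbf{36} (2008), 143--159.

\bibitem{HM} P. Hitczenko and S. Montgomery-Smith, Measuring the magnitude of sums of independent random variables, \textit{Ann. Probab.} \textbf{29} (2001), 447--466.

\bibitem{HJ} J. Hoffmann-J{\o}rgensen, Sums of independent Banach space valued random variables, \textit{Studia Math.} \textbf{52} (1974), 159--186.

\bibitem{JS} W. B. Johnson and G. Schechtman, Sums of independent random variables in rearrangement invariant function spaces, \textit{Ann. Probab.} \textbf{17} (1989), 789--808.

\bibitem{KK} N. Keller and O. Klein, Biased halfspaces, noise sensitivity, and local Chernoff inequalities, arXiv:1710.07429.

\bibitem{Kh} A. Khare, Probability inequalities for strongly left-invariant metric semigroups/monoids, including all Lie groups, arXiv:2307.03125.

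\bibitem{KR} A. Khare and B. Rajaratnam, The Hoffmann--J{\o}rgensen inequality in metric semigroups, \textit{Ann. Probab.} \textbf{45} (2017), 4101--4111.

\bibitem{KN1} M. J. Klass and K. Nowicki, An improvement of Hoffmann-J{\o}rgensen's inequality, \textit{Ann. Probab.} \textbf{28} (2000), 851--862.

\bibitem{KN2} M. J. Klass and K. Nowicki, An optimal bound on the tail distribution of the number of recurrences of an event in product spaces, \textit{Probab. Theory Related Fields} \textbf{126} (2003), 51--60.

\bibitem{LT} M. Ledoux and M. Talagrand, \textit{Probability in Banach Spaces}, Springer, Berlin, 1991.

\end{thebibliography}

\end{document}
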